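\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\D{\mathcal D}\def\F{\mathcal F}\def\K{\mathcal K}\def\H{\mathcal H}
\def\O{\mathcal O}\def\M{\mathcal M}\def\N{\mathcal N}\def\G{\mathcal G}
\def\fM{\mathfrak M}\def\fF{\mathfrak F}\def\fd{\mathfrak d}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\CC{\mathbb C}
\def\1{\mathbf 1}\def\f{\mathbf f}\def\g{\mathbf g}\def\t{\mathbf t}
\def\uu{\mathbf u}\def\vv{\mathbf v}\def\bb{\mathbf b}\def\pp{\mathbf p}
\def\a{\alpha}\def\b{\beta}\def\la{\lambda}\def\ph{\varphi}\def\eps{\varepsilon}
\def\lan{\langle}\def\ran{\rangle}\def\und{\underline}\def\hat{\widehat}
\def\Res{\operatorname{Res}}\def\str{\operatorname{str}}
\def\ev{\operatorname{ev}}\def\td{\operatorname{td}}\def\Td{\operatorname{Td}}
\def\ch{\operatorname{ch}}\def\Ind{\operatorname{Ind}}\def\rk{\operatorname{rk}}

\title[Quantum HRR for orbifolds with a symmetry]
{Quantum Hirzebruch--Riemann--Roch\\ in all genera\\ for orbifolds with a symmetry}
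\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, in all genera, the trace of a finite order symmetry $\ph$ of an orbifold $X$ on its permutation-equivariant quantum K-theory, in terms of cohomological Gromov--Witten invariants of cyclic quotients of the fixed loci of the powers of $\ph$. The formula is invertible, and for trivial $\ph$ it shows that quantum K-theory of $X$ is equivalent to cohomological Gromov--Witten theory of the inertia orbifold of $X$.
\end{abstract}

\maketitle

\section*{Introduction}

K-theoretic Gromov--Witten (GW) invariants are holomorphic Euler characteristics on moduli spaces of stable maps. Kawasaki's formula \cite{Kaw} converts them into integrals over the loci of maps with a symmetry, and one wants to recognize these integrals as cohomological GW-invariants. For a target manifold this was done by Givental and Tonita \cite{GiTo} in genus $0$, and by Givental \cite{Gi} in all genera (an earlier approach is \cite{ToH}). In Givental's theorem, the K-theoretic potential is obtained from cohomological ones by quantizing the {\em adelic map}, which expands a rational function of $q$ at all roots of unity.

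That theorem has two restrictions. First, the target is a manifold. For orbifolds, the closest result known to us is the genus $0$ theorem of Tonita and Tseng \cite{ToTs}, which does not involve permutations of marked points. Second, symmetries of the target enter only through the formal neighborhood of the identity in a torus, which leaves out finite groups. (Finite groups acting on manifolds were used by Gu\'er\'e \cite{Gu} to obtain congruences for K-theoretic invariants.) We remove both restrictions, and then invert the resulting formula.

\medskip

By an {\em orbifold} we mean a smooth proper Deligne--Mumford stack over $\CC$ with projective coarse space. It need not be connected or effective. Let a finite cyclic group with generator $\ph$ act on an orbifold $X$. The potential $\D_{X,\ph}$ collects the supertraces of $\ph$, composed with permutations of marked points, on the sheaf cohomology of moduli spaces of twisted stable maps to $X$. It is a series in Novikov's variables $Q$ and in $\eps=\sqrt{\hbar}$, and has one input $\t_r$ for each length $r$ of a cycle of marked points. The input $\t_r$ is a polynomial in fractional powers of $q=e^y$, with coefficients in the cohomology of
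\[ Z_r:=(IX)^{\ph^r},\]
the fixed point stack of $\ph^r$ on the inertia orbifold. On the cohomological side, the target is
\[ Y:=\bigsqcup_{M\geq 1}Y_M,\qquad Y_M:=[X^{\ph^M}/\ZZ_M].\]
The two sides match because the sectors of $IY$ are labeled by pairs $(r,\tau)$, where $r\geq 1$ and $\tau=l/m\in\QQ/\ZZ$, and a change of basis in a lattice of rank two identifies the sector $(r,\tau)$ with $[Z_r/\ZZ_{rm}]$. This allows us to define the adelic map by
\[ \f=(\f_1,\f_2,\dots)\mapsto\und{\f},\qquad
\und{\f}^{(r,\tau)}(z):=\Psi^r\,\f_r(2\pi i\tau+rz/m),\]
where $\Psi^r$ multiplies cohomology of degree $j$ by $r^{j/2}$. The map is symplectic. Its failure to respect polarizations is measured by an explicit second order differential operator $\nabla$.

Let $\D^H_M$ denote the cohomological total descendant potential of $Y_M$, and let $\vv=(\eps^{-r}(1-q)\1)_{r\geq1}$ be the dilaton vector. The operator $\triangle$ below is given by formula (\ref{Delta}).

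\medskip

{\tt Main Theorem.} {\em
{\rm (i)} The adelic map takes the quantum state $\lan\und{\D}\ran=\bigotimes_M\hat{\triangle}\lan\D^H_M\ran$ to the K-theoretic potential. Namely, $\log\D_{X,\ph}(\t)$ is the sum of the connected graphs in Wick's expansion of
\[ \left(e^{\nabla}\lan\und{\D}\ran\right)(\und{\vv}+\und{\t}),\]
with the graphs of weight $\eps^0Q^0$ omitted.

{\rm (ii)} This relation can be inverted: all $\D^H_M$ are recovered from $\D_{X,\ph}$.

{\rm (iii)} If the group is trivial, then $\D^H_M$ is a product of $M$ copies of the cohomological potential of $IX$. Thus the permutation-equivariant quantum K-theory of $X$ and the cohomological GW-theory of $IX$ determine each other in all genera.}

\medskip

Section 4 contains the precise formulas. We add several comments here.

1. For a projective manifold and the trivial group, (i) is the theorem of \cite{Gi}, with two adjustments. We keep odd cohomology, since it occurs in the class of the diagonal. We also omit the graphs of weight $\eps^0Q^0$, which correspond to unstable curves. They contribute a constant and a linear function of $\t$. The latter is not mentioned in the 2017 text of \cite{Gi}, but it is non-zero already for $X=pt$ (see Section 9).

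2. For a manifold with a non-trivial $\ph$, the theorem relates the $\ph$-equivariant quantum K-theory to the GW-theories of the global quotients $[X^{\ph^M}/\ZZ_M]$. If a torus, or any connected reductive group, acts on $X$, then the equivariant invariants are regular functions on the group. Elements of finite order are Zariski dense, so (i) determines these functions from {\em non-equivariant} cohomological invariants.

3. By (iii), quantum K-theory of a global quotient $[V/G]$ contains the GW-theory of every fixed locus $V^\a$, $\a\in G$, modulo the centralizer of $\a$. This comes from symmetries of stable maps which act trivially on the twisted curve. They are absent from the description of strata in \cite{ToTs}.

4. We work algebraically, and do not treat non-projective K\"ahler targets. For inputs which do not come from algebraic bundles, Kawasaki's integral serves as the definition of the invariants. The inversion in (ii) and (iii) uses all inputs. It also takes as known the classical geometry of the fixed loci, including their three-point invariants of genus $0$ and degree $0$.

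5. The plan of the proof, and the quantum-mechanical language, are Givental's. We do not use his theorem. Our main tools from the literature are Tonita's virtual Kawasaki formula \cite{ToK} and the twisting theorems of Tseng \cite{Ts} and Tonita \cite{ToT}. For the trivial group, our space of inputs is the one familiar from Ganter's orbifold Tate K-theory \cite{Ga} and Huan's quasi-elliptic cohomology \cite{Hu}, and the stacks $Y_M$ underlie the power operations in those theories.

\section{The invariants}

Cohomology has complex coefficients and includes the odd part, with the usual rule of signs. Points of $IX$ are written as $(x,\a)$, where $\a\in\operatorname{Aut}(x)$. The order of $\a$ is always denoted by $a$.

Let $\M_n$ be the stack of twisted stable maps $f:C\to X$ with $n$ marked gerbes \cite{AV,AGV}, where $C$ may be disconnected or empty. Let $\omega$ be the {\em logarithmic} canonical bundle of $C$. Its degree $w$ is the sum of the numbers $2g-2+n$ over the connected components. Let $d$ be the class of the coarse curve in the second homology of the coarse space $|X|$, modulo torsion. The substack $\M_{n,w,d}$ with given $w$ and $d$ is proper, is empty for large $n$, and carries the virtual structure sheaf $\O^{vir}$ of \cite{Lee}.

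The $i$th marked gerbe maps to $IX$. Here $\a$ is the image of that generator of the isotropy group which acts on the tangent line to $C$ by $e^{2\pi i/a}$. Let $L_i$ be the cotangent line to $C$ along the gerbe. Then $\psi_i=a\,c_1(L_i)$ is the cotangent class of the coarse curve.

An {\em algebraic input} is a finite sum $\t=\sum_{\nu\in\QQ}V_\nu q^\nu$, where $V_\nu$ is a $\ph$-equivariant vector bundle on $IX$ on which $\a$ acts by $e^{2\pi i\nu}$. The isotropy group of the gerbe acts trivially on $\bigoplus_\nu V_\nu\otimes L_i^{a\nu}$, which therefore descends to a bundle $\t(L_i)$ on $\M_n$. The inputs used in \cite{ToTs} are those with integer $\nu$.

Given a sequence $\t=(\t_1,\t_2,\dots)$ of inputs, put
\[ \D_{X,\ph}(\t):=\sum_{n,w,d}\frac{\eps^wQ^d}{n!}\sum_{\sigma\in S_n}
\str_{\sigma\ph}H^*\Big(\M_{n,w,d};\,\O^{vir}\otimes\bigotimes_{i=1}^n\t_{r(i)}(L_i)\Big),\]
where $r(i)$ is the length of the cycle of $\sigma$ containing $i$. For a manifold and the trivial group, K\"unneth's formula identifies this with the potential of \cite{Gi}, with $\hbar=\eps^2$ and with $\t_r$ rescaled by $\eps^r$. The version with coefficients in a $\la$-algebra is obtained by applying the $r$th Adams operation to the coefficients of $\t_r$.

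\section{The Lefschetz--Kawasaki formula}

Let our cyclic group act on a stack $Z$. A {\em symmetry over $\ph^r$} of a point $z$ is an isomorphism $\ph^rz\to z$. Symmetries can be composed, and they act on the fibers of equivariant bundles. Points equipped with a symmetry over $\ph^r$ form the stack $Z^{\ph^r}$. For the trivial group this is $IZ$.

Let $V=\bigoplus V_\la$ be a bundle decomposed according to the eigenvalues of an operator $h$ of finite order. Put $\ch_hV:=\sum\la\ch V_\la$. Let $\Td(V)$ be the multiplicative class which on a line bundle with first Chern class $x$ and eigenvalue $\la$ equals
\[ \Td_1(x)=\td(x)=\frac{x}{1-e^{-x}},\qquad \Td_\la(x)=\frac1{1-\la^{-1}e^{-x}}\quad(\la\neq1).\]
Suppose $V$ carries an operator $\b$. We let $h$ act on $\Ind_rV:=V^{\oplus r}$ and on $V^{\otimes r}$ by the cyclic shift composed with $\b$ on one of the copies. Let $\Psi^r$ multiply $H^j$ by $r^{j/2}$. The splitting principle gives
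\begin{equation}\label{ind}
\ch_h(V^{\otimes r})=\Psi^r\ch_\b V,\qquad \Td(\Ind_rV)=r^{-\rk V_1}\,\Psi^r\Td(V).
\end{equation}

Tonita's theorem \cite{ToK} (see also \cite[Section 2.3]{ToTs}) concerns a proper Deligne--Mumford stack $Z$ with a perfect obstruction theory, which is embeddable into an orbifold. It states that $\chi(Z;\O^{vir}\otimes V)$ is the integral of $\ch_h(V)\Td(T^{vir})$ over $[IZ]^{vir}$. The virtual class here is defined by the fixed part of the obstruction theory. Applying this to the quotient of $Z$ by the cyclic group, with $V$ twisted by its characters, we get
\begin{equation}\label{LK}
\str_\ph H^*(Z;\O^{vir}\otimes V)=\int_{[Z^\ph]^{vir}}\ch_h(V)\Td(T^{vir}).
\end{equation}
Quotients of $\M_{n,w,d}$ by finite groups are embeddable. Indeed, they have projective coarse spaces \cite{AV} and are quotient stacks by \cite[Theorem 4.4]{Kr} and \cite{AGOT}, so that \cite[Theorem 5.3]{Kr} applies.

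Put $\M:=\bigsqcup_n[\M_n/S_n]$ and
\[ \F:=\M^\ph=\bigsqcup_n\Big[\bigsqcup_{\sigma\in S_n}\M_n^{\sigma\ph}\Big/S_n\Big].\]
A point of $\F$, or a {\em pair} $(f,h)$ for short, consists of a stable map with unordered markings, an automorphism $h$ of $C$, and an isomorphism $\ph f\cong fh$. By stability, $h$ has finite order.

Points of $Z_r=(IX)^{\ph^r}$ are triples $(x,\a,\b)$, where $\b$ is a symmetry of $x$ over $\ph^r$ commuting with $\a$. Put
\[ H_r:=H^*(Z_r)^\ph,\qquad (\Theta u)(x,\a,\b):=u(x,\a,\b\a).\]
We replace the input $\t_r$ with the $H_r$-valued function $\t_r(y)=\sum_\nu\ch_\b(V_\nu)e^{\nu y}$. It satisfies
\begin{equation}\label{per} \t_r(y+2\pi i)=\Theta\,\t_r(y).\end{equation}

Consider an $h$-orbit of $r$ markings, and let $\Sigma$ be the union of the $r$ gerbes. It is \'etale of degree $r/a$ over the moduli stack. Choose $\tau\in\QQ$ such that $h^r$ acts on the coarse cotangent line by $e^{2\pi i\tau}$. For $p\in\Sigma$, exactly one of the $a$ isomorphisms $h^rp\to p$ makes $h^r$ act on $L$ by $e^{2\pi i\tau/a}$. It induces a symmetry $\b$ of $f(p)$, and so defines a map
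\[ \ev_\tau:\Sigma\to Z_r,\qquad\text{with}\quad \ev_{\tau+1}^*=\ev_\tau^*\,\Theta^{-1}.\]
By (\ref{ind}), the orbit contributes to $\ch_h$ the factor
\begin{equation}\label{orbit} \Psi^r\left[\ev_\tau^*\,\t_r(2\pi i\tau+\psi)\right].\end{equation}
This class is independent of the choice of $\tau$ by (\ref{per}). It is $h$-invariant, and hence descends from $\Sigma$ to the moduli stack. Now (\ref{LK}) yields
\begin{equation}\label{D}
\D_{X,\ph}(\t)=\int_{[\F]^{vir}}\eps^wQ^d\,\Td(T^{vir})\prod_{\text{marked orbits}}\Psi^r\left[\ev_\tau^*\,\t_r(2\pi i\tau+\psi)\right].
\end{equation}
We use this formula to extend $\D_{X,\ph}$ to the space $\K_+$ of all sequences of finite sums $\t_r=\sum_{\nu\in\QQ}t_{r,\nu}q^\nu$, $t_{r,\nu}\in H_r$, which satisfy (\ref{per}).

\section{Loop spaces and the adelic map}

Let $\iota$ denote the inversion of $\a$. The space $H_r$ carries the non-degenerate pairing
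\[ (u,u')_r:=\int_{Z_r}u\cdot\iota^*u'\cdot\Td(T_{IX}),\]
where $\Td$ refers to the action of $\b$. The operator $\Theta$ is self-adjoint and has finite order. The tensor $\delta_r\in H_r\otimes H_r$ inverse to the pairing is the projection to $H_r\otimes H_r$ of $(1\times\iota)_*\Td(T_{IX})^{-1}$. We denote by $\1\in H_r$ the class equal to $1$ where $\a=1$, and to $0$ elsewhere.

Let $\K$ consist of sequences $\f=(\f_r)$ of $H_r$-valued functions of $y$ which satisfy (\ref{per}), are rational in a root of $q=e^y$, and have poles only in $2\pi i\QQ$. We require that only finitely many of the $\f_r$ have poles. Put
\[ \Omega(\f,\g):=\sum_r\frac1r\sum_{\tau\in\QQ/\ZZ}\Res_{y=2\pi i\tau}(\f_r(-y),\g_r(y))_r\,dy.\]
We have the Lagrangian polarization $\K=\K_+\oplus\K_-$, where $\K_-$ consists of the functions which are bounded as $q\to0$ and vanish as $q\to\infty$.

\medskip

We now define $Y_M$. Its objects over a scheme $S$ consist of a $\ZZ_M$-torsor $P\to S$ with generator $h$, a map $f:P\to X$, and an isomorphism $\ph f\cong fh$. Once a section $p$ of $P$ is chosen, these data amount to the point $x=f(p)$ with the symmetry $h^M$ over $\ph^M$. Thus the universal torsor is $X^{\ph^M}\to Y_M$, and $Y_M$ is an orbifold. Let $E$ and $R$ be the direct images of $T_X$ and of $\O$ from this torsor. They carry an action of $h$, and $E^h=T_Y$.

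Consider the sector of $IY_M$ where the inertia element $\gamma$ acts on $P$ as $h^s$. Put $r=\gcd(s,M)$ and $m=M/r$. There is an integer $l$, prime to $m$ and unique modulo $m$, such that $\gamma^l$ acts on $P$ as $h^r$. Thus the sectors of $IY$ are in bijection with the pairs $(r,\tau)$, where $\tau=l/m\in\QQ/\ZZ$.

The monomials in $h$ and $\gamma$ which fix $p\in P$ form a lattice of index $M$ in $\ZZ^2$, and act on $x=f(p)$ by symmetries. One basis of the lattice is $(h^M,\gamma h^{-s})$. It shows that a point of the sector with a chosen $p$ is the same as a point $x$ with an action of the lattice, in which $h^i\gamma^j$ acts over $\ph^i$. Another basis is
\begin{equation}\label{basis} \a=\gamma^m,\qquad \b=h^r\gamma^{-l}.\end{equation}
It identifies the universal torsor over the sector with $Z_r$, the deck transformation being $\ph$. Hence the cohomology of the sector is $H_r$. This identification depends on the lift $\tau\in\QQ$, and replacing $\tau$ with $\tau+1$ composes it with $\Theta$.

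Equip $H^*(IY)$ with the orbifold Poincar\'e pairing twisted by the class $\Td((E-R)^\gamma)$. It pairs the sector $(r,\tau)$ with $(r,-\tau)$. On $Z_r$ we have $(E-R)^\gamma=\Ind_r(T_{IX}-1)$. Therefore, by (\ref{ind}),
\begin{equation}\label{pair}
(\Psi^ru,\Psi^ru')^{tw}=\frac1M\int_{Z_r}r^{1-\dim Z_r}\,\Psi^r\big(u\,\iota^*u'\,\Td(T_{IX})\big)=\frac1m(u,u')_r.
\end{equation}
In these two sectors, the tensor inverse to the pairing is $\delta^{tw}=m\Psi^r\delta_r$.

Let $\H$ be the space of $H^*(IY)$-valued Laurent series in $z$ with poles in only finitely many sectors. Its symplectic form is $\Omega^{tw}(\f,\g)=\Res_{z=0}(\f(-z),\g(z))^{tw}dz$. It is polarized into power series $\H_+$ and polar parts $\H_-$. The {\em adelic map} $\K\to\H$ is
\[ \und{\f}^{(r,\tau)}(z):=\Psi^r\,\f_r(2\pi i\tau+rz/m),\]
where $\Psi^r$ acts on the coefficients only. It is well defined by (\ref{per}). It is symplectic by (\ref{pair}), since $dz/m=dy/r$.

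\section{Statement of the results}

A map $\hat f:\hat C\to Y_M$ determines a $\ZZ_M$-cover $C\to\hat C$ and a map $C\to X$. We define the degree $d$ of $\hat f$ to be that of $C\to X$. The twisted potential of $Y_M$ is
\[ \D^{tw}_M(\uu;\hbar):=\exp\sum_{g,n,d}\frac{\hbar^{g-1}Q^d}{n!}\int\Td\big(R\pi_*\hat f^*(E-R)\big)\prod_{i=1}^n\ev_i^*\uu(\hat\psi_i).\]
The integral is taken over the virtual class of the stack of connected twisted stable maps to $Y_M$ (without sections of the gerbes), $\pi$ is the universal curve, and $\hat\psi_i$ are the coarse cotangent classes. Dropping the factor $\Td$, we get $\D^H_M$.

Write $\log\Td_\la(x)=\sum_ks_{\la,k}x^k/k!$. Let $(E-R)_{\la,\theta}$, $0\leq\theta<1$, be the part of $E-R$ over $IY$ where $h=\la$ and $\gamma=e^{2\pi i\theta}$. Tseng's theorem \cite[Theorem 4.2.1]{Ts}, in the version for several twistings \cite[Section 1]{ToT}, says that after the dilaton shift by $-z\1$, and up to a constant factor, $\D^{tw}_M=\hat\triangle\,\D^H_M$. Here
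\begin{equation}\label{Delta}
\triangle:=\exp\sum_{\la,\theta}\ \sum_{j+k\geq1}s_{\la,j+k-1}\frac{B_j(\theta)}{j!}\,\ch_k\big((E-R)_{\la,\theta}\big)\,z^{j-1}
\end{equation}
maps the untwisted loop space to the twisted one, $B_j$ are the Bernoulli polynomials, and the hat denotes the standard quantization (see \cite[Section 3]{Gi}). As usual, this is an identity in the parameters $s_{\la,k}$, which are specialized afterwards. Each correlator is a polynomial in $e^{\pm s_{\la,0}}$ and $s_{\la,k}$, $k>0$.

Put $c_M:=M\eps^{-M}$, and let $\1_M$ be the unit class of $Y_M$. The state in the Main Theorem is
\[ \lan\und{\D}\ran\Big(\uu-\sum_Mc_Mz\1_M\Big):=\prod_M\D^{tw}_M(\uu/c_M;\,c_M^{-2}).\]
Thus the Planck constant enters only through the position of the dilaton shift.

Call a series $\sum\eps^wQ^dF_{w,d}(\uu)$ {\em admissible} if $w$ is bounded below for each $d$, and each $F_{w,d}$ is a polynomial in finitely many coordinates on $\H_+$.

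\medskip

{\tt Proposition 1.} {\em After the constant terms of weight $\eps^0Q^0$ are deleted,
\[ \log\lan\und{\D}\ran(\und{\vv}+\uu)=\ell(\uu)+W(\uu).\]
Here $W$ is admissible, and each of its terms has $d\neq0$ or $w>0$. The linear form $\ell$ has weight $\eps^0Q^0$. It is the sum of the three-point terms of genus $0$ and degree $0$ with two inputs $\und{\vv}$ in a sector with $\tau=1/2$.}

\medskip

Decompose $\delta_r=\sum_{0\leq\theta<1}\delta_{r,\theta}$ according to the eigenvalues $e^{2\pi i\theta}$ of $\Theta$. Put
\[ \Gamma_r(y_1,y_2):=\sum_\theta\delta_{r,\theta}\,\frac{e^{\theta(y_1+y_2)}}{1-e^{y_1+y_2}},\qquad
\Pi(z_1,z_2):=\sum_rr\,\und{\Gamma_r}+\frac{\delta^{tw}}{z_1+z_2},\]
where the adelic map is applied in both variables.

\medskip

{\tt Proposition 2.} {\em The tensor $\Pi$ is a power series in $z_1,z_2$. The adelic image of $\K_-$ is $\{\pp+\Omega^{tw}(\pp,\Pi)\ |\ \pp\in\H_-\}$.}

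\medskip

Let $\nabla:=\frac12\partial_\Pi$ be the second order differential operator on $\H_+$ defined by $\Pi$. By Proposition 2, $e^\nabla$ performs the change of polarization from $\H_-$ to the adelic image of $\K_-$. Let $\bb\in\H_+$ be the contraction of $\Pi$ with $\ell$. It is well defined, because $\Pi$ only connects sectors with equal $r$, and $\ell$ involves finitely many coordinates for each $r$.

\medskip

{\tt Proposition 3.} \quad $\D_{X,\ph}(\t)=\left(e^\nabla e^W\right)(\und{\t}+\bb)$.

\medskip

This is the precise form of part (i) of the Main Theorem. The series $e^W$ is admissible, so every coefficient on the right is a finite sum. Parts (ii) and (iii) are the next two statements.

\medskip

{\tt Proposition 4.} {\em The potentials $\D^H_M$ are determined by $\D_{X,\ph}$ together with the adelic map, $\Pi$, $\ell$ and $\triangle$.}

\medskip

Suppose the group is trivial. For $s\in\ZZ$, map the double inertia stack $IIX$ to $IY_M$ by sending $(x,\a,\b)$ to the point with $h^M=\a$ and $\gamma=\b h^s$. Let $\uu_s$ be the pull-back of $\uu$, so that $\uu_{s+M}=\Theta\uu_s$. Let $\Theta^{1/M}$ act by $e^{2\pi i\theta/M}$ where $\Theta=e^{2\pi i\theta}$, $0\leq\theta<1$.

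\medskip

{\tt Proposition 5.} {\em For the trivial group,
\[ \D^H_M(\uu;\hbar,Q)=\prod_{\chi^M=1}\D^H_{IX}\Big(\sum_{s\bmod M}\chi^s\,\Theta^{-s/M}\uu_s;\ M^2\hbar,\ Q^M\Big).\]}

\section{Fixed point strata}

Let $\fM$ be the stack of twisted curves with unordered markings. It is smooth, and the nodal curves form a normal crossing divisor in it \cite{Ol}. Near a node, the universal curve has the chart $[\{\xi_+\xi_-=s\}/\mu_a]$, where $s$ is a local equation of the corresponding branch of the divisor. The normal line to the branch is $N=(L_+\otimes L_-)^{-1}$, where $L_\pm$ are the cotangent lines at the node. We put $\eta:=c_1(N)$.

Let $\fF$ be the stack of twisted curves with an automorphism $h$ of finite order. A versal deformation of $(C,h)$ is the fixed locus of $h$ in an equivariant versal deformation of $C$. Hence $\fF$ is smooth, and its tangent complex is the fixed part of that of $\fM$. The obstruction theory of $\M$ relative to $\fM$ is $R\pi_*f^*T_X$. Taking fixed parts, we see that $[\F]^{vir}$ is defined by the obstruction theory $(R\pi_*f^*T_X)^h$ relative to $\fF$.

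Consider a node whose orbit has length $r$. We call it {\em flipped} if $h^r$ interchanges its branches. Whether it is flipped or not, $h^r$ acts on $N$ by a root of unity $\la$, and we call the node {\em balanced} if $\la=1$. The line $N$ belongs to the twisted curve, so a ghost automorphism can make a node unbalanced. For an unbalanced node, $s$ vanishes identically on $\fF$. The orbits of balanced nodes give the branches of a normal crossing divisor in $\fF$. Let $j$ be the map to $\fF$ from the normalization of this divisor.

The logarithmic tangent complex of $\fM$ has the class $-R\pi_*\omega^{-1}$. Therefore
\[ T^{vir}=T^{log}+\N,\qquad T^{log}:=R\pi_*(f^*T_X-\omega^{-1}),\]
where $\N$ is the cone of the map from the logarithmic tangent complex of $\fM$ to the ordinary one. The following lemma is an equivariant version of the nodal twisting of Coates \cite{Co}.

\medskip

{\tt Lemma 1.} {\em On $\fF$ we have}
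\begin{equation}\label{nodal}
\Td(\N)=\prod_{\text{unbalanced orbits}}\frac{r}{1-\la^{-1}e^{-r\eta}}\ \cdot\ \exp j_*\frac{\log\td(r\eta)}{\eta}.
\end{equation}

{\tt Proof.} Locally, $\N$ is the sum over the nodes of the complexes $\O\cdot s\partial_s\to\O\cdot\partial_s$. For an unbalanced orbit the differential vanishes on $\fF$. Its contribution is $\Ind_r(N-1)$, and (\ref{ind}) gives the first factor.

The balanced orbits contribute the sheaf $j_*\Ind_rN$. The bundle $\Ind_rN$ has one eigenline for each $r$th root of unity, with first Chern class $\eta$. By the Grothendieck--Riemann--Roch formula, the direct image of an eigenline has $\ch_0=0$ and $\ch_k=j_*\eta^{k-1}/k!$ for $k\geq1$. It remains to note that $\prod_{\la^r=1}\Td_\la(\eta)/\Td_\la(0)=\td(r\eta)$. $\Box$

\section{Ramification points}

Call a smooth point of the coarse curve {\em ramified} if $h^r$ acts non-trivially on its tangent line, where $r$ is the length of its orbit. For a marking this means $\tau\notin\ZZ$. Define the {\em defect} $\fd$ of a pair as the number of orbits of unmarked ramified points plus twice the number of orbits of flipped nodes. A pair is {\em saturated} if $\fd=0$.

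The defect is locally constant. Indeed, a smooth ramified point deforms uniquely, and no ramified points appear near a node which persists or is not flipped. When a flipped node is smoothed, $h^r$ acts on the coarse curve $\xi_+\xi_-=s$ by interchanging the coordinates. It has two fixed points, and they lie in different orbits.

We will trade the defect for the dilaton shift. The idea, together with the role of a rational bubble at a flipped node, is taken from \cite[Sections 5--7]{Gi}. Marking a ramified point changes the moduli stack along the locus of flipped nodes, so we need to compare the virtual classes as well as the integrands. (For direct images in K-theory under forgetting a cycle of markings, see \cite{ACHL}.)

\medskip

{\tt Lemma 2.} {\em Consider pairs with a chosen orbit of ramified markings with trivial isotropy.

{\rm (a)} If the orbit cannot be forgotten, then the connected components containing it have degree $0$. Apart from the orbit, they have either genus $1$ and no markings, or genus $0$ and two unramified markings.

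{\rm (b)} Let $\F^+$ be the stack of the remaining pairs with a chosen orbit. The forgetful map $\rho:\F^+\to\F$ raises the defect by $1$, respects the classes {\rm (\ref{orbit})} of the other orbits, and satisfies}
\[ \rho_*\Big((1-e^{2\pi i\tau+r\psi})\Td(T^{vir})\cap[\F^+]^{vir}\Big)=\fd\cdot\Td(T^{vir})\cap[\F]^{vir}.\]

{\tt Proof.} Let $B$ be an irreducible component destabilized by forgetting the orbit. It has degree $0$. Unless it is an entire smooth component of genus $1$, its normalization is rational. The stabilizer of $B$ then acts on the normalization through a non-trivial finite cyclic group. Such a group has two fixed points and acts freely elsewhere. The fixed points lie in different $h$-orbits, so $B$ has exactly one chosen marking, and hence exactly two other special points. These cannot both be fixed. So they are interchanged, and the group has order $2$.

If these two points are markings, we get the genus $0$ case of (a). Suppose they are branches of nodes. If a neighbor of $B$ is also destabilized, then by symmetry the connected component is a cycle of such curves, and we get the genus $1$ case. Otherwise $B$ contracts to a flipped node, and the second fixed point on $B$ disappears. This proves (a) and the claim about the defect. The chosen markings never collide with other markings, which gives the claim about (\ref{orbit}).

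The stack of maps with one more untwisted marking is the universal curve \cite[Section 8.1]{AGV}. We have just seen that the chosen markings map to $r$ distinct points of it. These form an orbit either of unmarked ramified points or of flipped nodes, and conversely each such orbit gives a point of $\F^+$. So, locally over $\F$, the stack $\F^+$ has one piece for each such orbit. The piece is the fixed point stack of $h^r$ on the universal curve near one point of the orbit.

For a smooth point, the piece maps isomorphically to the base. At a flipped node, the lifts of $h^r$ to a suitable chart are
\[ (\xi_+,\xi_-)\mapsto(\zeta\xi_-,\ \la\zeta^{-1}\xi_+),\qquad\zeta\in\mu_a.\]
The piece is the disjoint union of their $a$ fixed loci, divided by $\mu_a$. If $\la\neq1$, then $s=0$ and each fixed locus is $\xi_\pm=0$, so the piece is \'etale of degree $1$. If $\la=1$, then each fixed locus is $\{\xi_+=\zeta\xi_-,\ \zeta\xi_-^2=s\}$, so the piece is flat of degree $2$.

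This description depends only on the curves. Thus $\rho$ is proper, and is the base change of a flat map to $\fF$. Contracting the bubbles does not change $R\pi_*f^*T_X$. Hence $[\F^+]^{vir}=\rho^*[\F]^{vir}$ by \cite[Proposition 7.2]{BF}.

Now compare the integrands. The relative logarithmic tangent bundle of the universal curve is $\omega^{-1}$, so $T^{log}=\rho^*T^{log}+\Ind_rL^{-1}$. By (\ref{ind}), $\Td(\Ind_rL^{-1})$ cancels the factor $1-e^{2\pi i\tau+r\psi}$.

In (\ref{nodal}), the only change is that an orbit of $r$ flipped nodes may be replaced by an orbit of $2r$ nodes. The smoothing parameters of the new nodes are $\xi_\pm$. Hence their eigenvalue is the same $\la$, and their class $\eta'$ satisfies $\rho^*\eta=2\eta'$. If $\la=1$, the old branch of the divisor pulls back to twice the new one. Since
\[ 2\cdot\frac{\log\td(r\cdot2\eta')}{2\eta'}=\frac{\log\td(2r\eta')}{\eta'},\]
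the integrands agree. If $\la\neq1$, the new factor $2r/(1-\la^{-1}e^{-2r\eta'})$ is twice the old one. In both cases a flipped orbit contributes $2$ to the direct image, while a smooth ramified orbit contributes $1$. $\Box$

\medskip

Call a pair {\em transitive} if $h$ permutes the connected components of $C$ transitively. Every pair is a disjoint union of transitive ones, so $\log\D_{X,\ph}$ is the integral (\ref{D}) over transitive pairs.

\medskip

{\tt Lemma 3.} {\em Take the integral {\rm (\ref{D})} over transitive saturated pairs, with the input $\t+\vv$ at ramified orbits and $\t$ at the others, and delete the terms of weight $\eps^0Q^0$. The result is $\log\D_{X,\ph}(\t)$.}

\medskip

{\tt Proof.} For the input $\vv_r=\eps^{-r}(1-q)\1$, the class (\ref{orbit}) equals $\eps^{-r}(1-e^{2\pi i\tau+r\psi})$ at untwisted markings, and zero at the others. The factor $\eps^{-r}$ compensates for the contribution of the $r$ markings to $w$.

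Expand by multilinearity, and consider the terms with $k$ inputs $\vv$. Order these orbits, dividing by $k!$, and forget them one at a time. If some step is impossible, the term has weight $\eps^0Q^0$ by Lemma 2(a). Otherwise the term has the weight of a non-empty stable map, so that $d\neq0$ or $w>0$. By Lemma 2(b), the $i$th step lands in pairs of defect $i$ and yields the factor $i$. So these terms add up to the integral (\ref{D}) over transitive pairs of defect $k$. $\Box$

\section{Vertices and twistings}

Let $\M(Y)$ be the stack of possibly disconnected twisted stable maps to $Y$ with unordered markings.

\medskip

{\tt Lemma 4.} {\em The stack of saturated pairs all of whose nodes are balanced is isomorphic to $\M(Y)$, and the virtual classes agree. A marked orbit with invariants $(r,\tau)$ corresponds to a marking in the sector $(r,\tau)$, and the class {\rm (\ref{orbit})} becomes $\ev^*\und{\t}(\hat\psi)$.}

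\medskip

{\tt Proof.} A map $\hat C\to Y_M$ is, by definition, a $\ZZ_M$-torsor $C\to\hat C$ with a map $f:C\to X$ and an isomorphism $\ph f\cong fh$. Since $X^{\ph^M}\to X$ is representable, $\hat C\to Y_M$ is representable if and only if $f$ is. Stability is also equivalent, because $\omega$ pulls back to $\omega$. An \'etale $\ZZ_M$-cover of a twisted curve is a twisted curve, and the resulting pair is saturated with balanced nodes.

Conversely, take such a pair, which we may assume transitive. At a node, $h^r$ preserves the branches and acts on their coarse tangent lines by mutually inverse roots of unity, say of order $m$. So generic orbits on both branches have the same length $rm$. It follows that generic orbits have the same length $M$ on all components, and $h^M$ is the identity on the coarse curve. Such an automorphism is determined by its action on the lines $N$ \cite[Section 7.1]{ACV}. The nodes are balanced, so $h^M$ is the identity on $C$. Having finite order, it remains the identity under deformations.

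Put $\hat C=[C/\ZZ_M]$. Since the pair is saturated, $\hat C$ has trivial isotropy away from the markings and nodes. At a marking, the isotropy group acts faithfully on the tangent line. At a node, it acts faithfully on the chart, preserving the branches and the product $\xi_+\xi_-$. Thus $\hat C$ is a twisted curve, and it comes with a map to $Y_M$. The two constructions are mutually inverse in families.

\'Etale covers deform uniquely, so $(C,h)\mapsto\hat C$ is an \'etale map from an open part of $\fF$ to $\fM$. The two relative obstruction theories govern the same deformation problem, and are identified by
\[ (R\pi_*f^*T_X)^h=R\pi_*\hat f^*E^h=R\pi_*\hat f^*T_Y.\]

Finally, a point $p\in\Sigma$ is a point of a marked gerbe of $\hat C$ together with a point in the fiber of $P$. The isotropy generator $\gamma$ of this gerbe acts on $L$ by $e^{-2\pi i/am}$. The isotropy group of $p$ is generated by $\gamma^m$. The element $\gamma^{-l}$ is an isomorphism $h^rp\to p$, and it acts on $L$ by $e^{2\pi il/am}$. Hence $\tau=l/m$, and $\ev_\tau$ is given by (\ref{basis}). Since $\psi=\hat\psi/m$, the last assertion follows. $\Box$

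\medskip

Write $\und{\vv}=\vv'+\vv''$, where $\vv'$ is the part in the sectors with $\tau=0$. Explicitly, $\vv'=\sum_M\eps^{-M}(1-e^{Mz})\1_M$.

\medskip

{\tt Lemma 5.}
\[ \int_{[\M(Y)]^{vir}}\eps^wQ^d\,\Td(T^{log})\prod_i\ev_i^*\uu(\hat\psi_i)=\lan\und{\D}\ran(\vv'+\uu).\]

{\tt Proof.} It suffices to compare the contributions of connected curves $\hat C\to Y_M$ of type $(g,n)$. For them $w=M(2g-2+n)$, and
\[ T^{log}=R\pi_*\hat f^*(E-R)+R\pi_*\big(\hat f^*R\otimes(1-\omega^{-1})\big).\]
The first summand gives the twisting which defines $\D^{tw}_M$.

The bundle $R$ is a sum of torsion line bundles $R_\la$, $\la^M=1$. Apply the Grothendieck--Riemann--Roch formula to the second summand. The bundle $\omega$ is trivialized at the markings, and up to sign at the nodes, so these loci do not contribute. With $K=c_1(\omega)$ we get
\[ \ch R\pi_*\big(\hat f^*R_\la\otimes(1-\omega^{-1})\big)=\pi_*\frac{(1-e^{-K})K}{e^K-1}=\pi_*(Ke^{-K}).\]
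Since $\prod_\la\Td_\la(x)=\td(Mx)/M$, the class $\Td$ of the second summand is
\[ M^{-(2g-2+n)}\exp\pi_*\big(K\log\td(-MK)\big).\]
Together with $\eps^w$, the scalar factor gives $c_M^{-(2g-2+n)}$.

By the standard formula for kappa classes \cite[Theorem 1.2]{ToT}, inserting $\exp\pi_*(KF(K))$ with $F(0)=0$ is equivalent to adding $z(1-e^{-F(z)})\1_M$ to the input. Maps which are stable only because of the $k$ added markings do not contribute. Indeed, they have degree $0$, and each added marking carries a multiple of $\hat\psi^2$ pulled back from a moduli space of curves of dimension less than $2k$.

In our case $F(z)=\log\td(-Mz)$. So the dilaton shift $-c_Mz$ is replaced by $-c_Mz/\td(-Mz)=\eps^{-M}(1-e^{Mz})$. $\Box$

\section{Hurwitz' bound}

We prove Proposition 1. By Lemma 5, $\log\lan\und{\D}\ran(\und{\vv}+\uu)$ is a sum over connected curves in $Y_M$ of genus $g$, with $n$ inputs $\uu$ and $k$ inputs $\vv''$. Let $m_1,\dots,m_k\geq2$ be the denominators of $\tau$ at the latter markings. Then the term is proportional to $\eps^w$, where now
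\[ w=M\Big(2g-2+n+\sum_{i=1}^k\big(1-\tfrac1{m_i}\big)\Big).\]

Suppose $d\neq0$. An ample line bundle on the quotient of $|X|$ by $\ph$ has degree at least $M$ on $d$. Thus $d$ bounds $M$, and $w\geq-2M$.

Suppose $d=0$ and $w>0$. By Hurwitz' classical bound, the expression in parentheses is at least $1/42$. Thus $M\leq42w$.

In both cases, $w$ and $d$ bound $M$, $g$, $n$ and $k$. The classes $\hat\psi_i$ are nilpotent, so each term involves finitely many coordinates of $\uu$. These terms form the admissible series $W$.

It remains to consider $d=0$ and $w\leq0$. If $n\geq1$, stability forces $g=0$, $n=1$, $k=2$ and $m_1=m_2=2$. Then $w=0$, and we get the form $\ell$. If $n=0$, the term is a constant, and the argument in Lemma 3 shows that $w=0$. This proves Proposition 1.

\section{Propagators}

We begin with Proposition 2. On the part of $Z_r$ where $\a$ has order $a$, we have $\Theta^a=1$. Expanding geometric series, we find
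\[ \Gamma_r=\frac1a\sum_{k\bmod a}\frac{(\Theta^{-k}\otimes1)\,\delta_r}{1-e^{(y_1+y_2+2\pi ik)/a}}.\]
The $\Theta$-invariant part of this identity is the summation over ghost automorphisms used in \cite{ToTs}. Put
\[ B(\zeta,y):=\frac1{1-\zeta e^y}\quad(\zeta\neq1),\qquad B(1,y):=\frac1{1-e^y}+\frac1y.\]
Then in the sectors $(r,\tau_1)$, $(r,\tau_2)$ we have
\begin{equation}\label{Pi}
\Pi=\frac ra\sum_{k\bmod a}(\Theta^{-k}\otimes1)\Psi^r\delta_r\cdot B\Big(e^{2\pi i(\tau_1+\tau_2+k)/a},\ \frac ra\Big(\frac{z_1}{m_1}+\frac{z_2}{m_2}\Big)\Big).
\end{equation}
Indeed, $\zeta=1$ occurs only when $\tau_1+\tau_2\in\ZZ$. In that case we may take $\tau_2=-\tau_1$ and $k=0$, and the term $1/y$ contributes $m\Psi^r\delta_r/(z_1+z_2)=\delta^{tw}/(z_1+z_2)$. Formula (\ref{Pi}) shows that $\Pi$ is a power series.

Let $\f\in\K_-$. The form $(\Gamma_r(y,-y'),\f_r(y'))_r\,dy'$ is defined on the cylinder $\CC/2\pi i\ZZ$, decays at both of its ends, and has residue $\f_r(y)$ at $y'=y$. So $\f_r(y)$ is minus the sum of the residues at the points $y'=2\pi i\tau$. Apply the adelic map, and let $\pp$ be the polar part of $\und{\f}$. Using (\ref{pair}), we obtain
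\[ \und{\f}(z)=\Res_{z'=0}\Big(\frac{\delta^{tw}}{z-z'}-\Pi(z,-z'),\ \und{\f}(z')\Big)^{tw}dz'=\pp+\Omega^{tw}(\pp,\Pi).\]
By partial fractions, every $\pp\in\H_-$ occurs. This proves Proposition 2.

\medskip

We turn to Proposition 3. Let $\F^{sat}$ be the stack of saturated pairs. Let $\F_k$ be the stack of saturated pairs with an ordered list of $k$ distinct orbits of nodes, which includes all the unbalanced ones, and with an $h$-invariant choice of a branch at each listed node. There are two such choices per orbit, since no node is flipped. The map $j_k:\F_k\to\F^{sat}$ is a base change of a map of smooth stacks of curves, and we give $\F_k$ the pulled back virtual class.

For a normal crossing divisor, the self-intersection formula says that $\exp j_*F(\eta)$ is the sum over $k$ of the direct images of
\[ \frac1{k!}\prod_{i=1}^k\frac{e^{\eta_iF(\eta_i)}-1}{\eta_i}\]
from the stacks of $k$ ordered distinct branches. Since $(\td(r\eta)-1)/\eta=rB(1,-r\eta)$, Lemma 1 shows that $\Td(T^{vir})\cap[\F^{sat}]^{vir}$ equals
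\begin{equation}\label{graphs}
\sum_{k\geq0}\frac1{2^kk!}\,j_{k*}\Big(\Td(T^{log})\prod_{i=1}^kr_iB(\la_i^{-1},-r_i\eta_i)\cap[\F_k]^{vir}\Big).
\end{equation}
Thus balanced and unbalanced nodes enter in the same way.

Cut the curve at the listed nodes, and mark their preimages. The result is a saturated pair all of whose nodes are balanced. By Lemma 4, it is a point of the stack $\M^{2k}(Y)$ of maps to $Y$ with $2k$ ordered distinguished markings. Cutting preserves $w$ and $d$.

\medskip

{\tt Lemma 6.} {\em The direct image in $\M^{2k}(Y)$ of the class in parentheses in {\rm (\ref{graphs})} is $\Td(T^{log})\cap[\M^{2k}(Y)]^{vir}$, with $\Pi$ inserted at each of the $k$ pairs of distinguished markings.}

\medskip

{\tt Proof.} The orbits are glued independently of each other, so we write out the case $k=1$. Let $f':C'\to X$ be the cut map, and let $\Sigma_\pm$ be its two distinguished orbits. They can be glued only if they have the same $r$ and $a$, and otherwise $\Pi$ vanishes too. Choose lifts $\tau_\pm\in\QQ$.

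The normalization sequence gives an exact triangle
\begin{equation}\label{norm}
R\pi_*f^*T_X\to R\pi_*f'^*T_X\to\Ind_rT_{IX},
\end{equation}
and a similar one for $\omega^{-1}$, ending with $\Ind_r1$. Since $\Td(\Ind_r1)=1/r$, our integrand is the product of $\Td(T^{log})$ of the cut map with
\[ B(\la^{-1},-r\eta)\,/\,\Td(\Ind_rT_{IX}),\qquad -\eta=\frac1a\Big(\frac{\hat\psi_+}{m_+}+\frac{\hat\psi_-}{m_-}\Big).\]

Let $\G\to\F_1$ be the \'etale cover of degree $r/a$ given by the choice of a point $p_+\in\Sigma_+$. Let $p_-\in\Sigma_-$ be the point glued to it. We obtain a map from $\G$ to the fiber product $\Sigma_+\times\Sigma_-$ over $\M^2(Y)$, and we describe its fibers.

Given $p_\pm$, a gluing of the curve and of the map which takes $p_+$ to $p_-$ is an isomorphism $(x_+,\a_+)\cong(x_-,\a_-^{-1})$ in $IX$ \cite[Section 5.2]{AGV}. The other $r-1$ nodes are glued by transporting this gluing by $h$. Then $h$ descends to the glued map if and only if the gluing commutes with $h^r$. This means that the isomorphism $h^rp_-\to p_-$ used in $\ev_{\tau_-}$ induces the same symmetry of $x_+\cong x_-$ as some isomorphism $h^rp_+\to p_+$. By representability the latter is unique, and it is the one used in $\ev_{\tau_++k}$ for a unique $k\bmod a$.

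Therefore $\G$ is the disjoint union, over $k\bmod a$, of the fiber products of
\[ (\ev_{\tau_++k},\ \iota\circ\ev_{\tau_-}):\ \Sigma_+\times\Sigma_-\to Z_r\times Z_r\]
with the diagonal. On the $k$th part, $h^r$ acts on $L_+\otimes L_-$ by $\la^{-1}=e^{2\pi i(\tau_++\tau_-+k)/a}$.

On the stacks of curves, the cutting map is \'etale. The fixed part of the last term of (\ref{norm}) is $T_{Z_r}$, the normal bundle to the diagonal. Hence the fixed part of (\ref{norm}) makes the relative obstruction theories compatible, exactly as in the splitting axiom \cite[Proposition 5.3.1]{AGV}. By \cite[Proposition 7.5]{BF}, $[\G]^{vir}$ is the Gysin pull-back of $[\Sigma_+\times\Sigma_-]^{vir}$ along the diagonal.

The direct image along the diagonal raises degrees by $2\dim Z_r$. So (\ref{ind}) gives
\[ (1\times\iota)_*\Td(\Ind_rT_{IX})^{-1}=\Psi^r(1\times\iota)_*\Td(T_{IX})^{-1}.\]
The direct image from $\Sigma_+\times\Sigma_-$ to $\M^2(Y)$ multiplies by $(r/a)^2$ and averages each factor over $\ph$. This replaces the last class by $\Psi^r\delta_r$. Finally, divide by the degree $r/a$ of $\G\to\F_1$, and use $\ev^*_{\tau_++k}=\ev^*_{\tau_+}\Theta^{-k}$. The result is (\ref{Pi}). $\Box$

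\medskip

The operator $\sum_k\partial_\Pi^k/2^kk!$ is $e^\nabla$, and transitive pairs correspond to connected graphs. Thus (\ref{graphs}) and Lemmas 4--6 identify the integral of Lemma 3, term by term, with the sum of connected graphs in
\[ (e^\nabla\lan\und{\D}\ran)(\vv'+\vv''+\und{\t}).\]
By Proposition 1, a graph has weight $\eps^0Q^0$ exactly when none of its vertices comes from $W$. In every other connected graph, the vertices coming from $\ell$ are leaves attached to vertices coming from $W$. Summing over these leaves shifts the argument by $\bb$. This proves Proposition 3 and part (i) of the Main Theorem.

\medskip

{\tt Example.} Let $X=pt$, so that $Y_M=B\ZZ_M$. For even $M$, the moduli stack in $\ell$ has degree $1/M$. On it $\Td(T^{log})=1/2$, the two dilaton inputs give $4$, and their symmetry gives $1/2$. Hence
\[ \ell(\uu)=\sum_{M\ \text{even}}\uu^{(M,0)}(0)/M.\]
The omitted linear term is $\sum_{M\,\text{even}}\t_M|_{q=1}/M$, and $\bb^{(2,0)}(0)=1/2$.

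Take $\t_1=q^k$, and consider the terms of weight $\eps$ which are linear in $\t$ and have $\tau=1/2$. There are two of them, both with $M=2$ and $g=0$. The vertex with three dilaton inputs gives $(-1)^k(k-1)/24$. The vertex with one dilaton input and one input $\bb$ gives $(-1)^k/4$. The sum, $(-1)^k(k+5)/24$, is indeed the contribution of the pole $x=-1$ to
\[ \sum_{k\geq0}\chi(\overline{\M}_{1,1};L^k)\,x^k=\frac1{(1-x^4)(1-x^6)}.\]

\section{Inversion}

We prove Proposition 4. On the $e^{2\pi i\theta}$-eigenspace of $\Theta$, an input is $q^\theta$ times an arbitrary Laurent polynomial in $q$. By Hermite interpolation, any finite set of coordinates of $\und{\t}$ can be given arbitrary values. So an admissible series is determined by its values at the points $\und{\t}+\bb$. By Proposition 3, $\D_{X,\ph}$ determines $e^\nabla e^W$. Applying $e^{-\nabla}$ to its polynomial coefficients, we find $W$.

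Different $Y_M$ involve disjoint sets of variables. Hence $W+\ell$ gives the expansion of each $\log\D^{tw}_M$ near the point $\und{\vv}$, up to a term independent of $\uu$.

We now move the base point back to $-c_Mz\1_M$. The displacement is the sum of $\vv''$ and of a vector $O(z^2)\1_M$. For fixed $M$, $w$ and $d$, it is inserted a bounded number of times. For $\vv''$ this follows from the formula for $w$ in Section 8. For the other summand it follows from dimensions, since each insertion adds $1$ to the virtual dimension and at least $2$ to the degree of the integrand. Thus Taylor's formula for the reverse translation is finite in each coefficient.

We obtain all twisted correlators with $n\geq1$, the genus being read off from the power of $\eps$. Those with $n=0$ follow from the dilaton equation if $g\neq1$, and from the divisor equation if $d\neq0$. It remains to apply $\hat\triangle^{-1}$.

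\section{The inertia orbifold}

We prove Proposition 5. For a manifold it is the theorem of Jarvis and Kimura \cite{JK}. In general, $Y_M$ and $IX$ are gerbes over the rigidified inertia stack, and the statement is close to the decomposition theorem of Tang and Tseng \cite{TaTs}. We give a direct argument.

A correlator of $Y_M$ vanishes unless the holonomies of the cover at the markings add up to zero in $\ZZ_M$. Lift them to integers $s_i$ with $\sum s_i=0$. We claim that for inputs $\uu^i$ in these sectors
\begin{equation}\label{gerbe}
\lan\uu^1,\dots,\uu^n\ran^{Y_M}_{g,n,Md}=M^{2g-1}\lan\uu^1_{s_1},\dots,\uu^n_{s_n}\ran^{IX}_{g,n,d}.
\end{equation}

Let $G$ be a cyclic group whose order is $M$ times a common multiple of the orders of the isotropy groups of $X$. Since $\ph$ is trivial, $h$ is a central automorphism of each point of $Y_M$, and $h^{|G|}=1$. So we have a map $Y':=IX\times BG\to Y_M$, given on automorphism groups by $(\b,s)\mapsto\b h^s$. It identifies $Y'$ with $Y_M\times_{B\ZZ_M}BG$.

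For each of the targets $IX$, $Y'$, $Y_M$, consider maps from twisted curves all of whose nodes and markings have index $|G|$. We require stability but not representability. The resulting moduli stack is the base change of the usual one by a root construction along the boundary of $\fM$. This base change is proper and flat of degree $1$, and preserves the relative obstruction theory. So the correlators are unchanged.

On such curves, $G$-torsors with holonomies $s_i$ form a proper \'etale stack over the base \cite{Ch}, and so do $\ZZ_M$-torsors. Degrees can therefore be computed on smooth curves. It follows that the moduli stack for $Y'$ with holonomies $s_i$ is \'etale of degree $|G|^{2g-1}$ over that for $IX$, and of degree $(|G|/M)^{2g-1}$ over that for $Y_M$. Both maps respect the obstruction theories and the cotangent classes, and the pull-backs of $\uu^i$ and $\uu^i_{s_i}$ agree. This proves (\ref{gerbe}).

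The left side of (\ref{gerbe}) does not depend on the lifts $s_i$. Hence, in a correlator of $IX$, the operator $\Theta$ can be moved from one input to another. The same holds for $\Theta^{\pm1/M}$, which are polynomials in $\Theta$. Put $\uu_\chi:=\sum_{s\bmod M}\chi^s\Theta^{-s/M}\uu_s$. Summation over $\chi$ gives a factor $M$ and selects the tuples with $\sum s_i\equiv0$. For lifts with $\sum s_i=0$ the powers of $\Theta$ cancel. By (\ref{gerbe}),
\[ \sum_{\chi^M=1}\lan\uu_\chi,\dots,\uu_\chi\ran^{IX}_{g,n,d}=M^{2-2g}\lan\uu,\dots,\uu\ran^{Y_M}_{g,n,Md}.\]
This is Proposition 5. Since $Y_1=IX$, it combines with Propositions 3 and 4 to give part (iii) of the Main Theorem.

\begin{thebibliography}{99}

\bibitem{ACV} D. Abramovich, A. Corti, A. Vistoli. {\em Twisted bundles and admissible covers.} Comm. Algebra 31 (2003), 3547--3618.

\bibitem{AGOT} D. Abramovich, T. Graber, M. Olsson, H.-H. Tseng. {\em On the global quotient structure of the space of twisted stable maps to a quotient stack.} J. Algebraic Geom. 16 (2007), 731--751.

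\bibitem{AGV} D. Abramovich, T. Graber, A. Vistoli. {\em Gromov--Witten theory of Deligne--Mumford stacks.} Amer. J. Math. 130 (2008), 1337--1398.

\bibitem{AV} D. Abramovich, A. Vistoli. {\em Compactifying the space of stable maps.} J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem{ACHL} K. Amini, Y.-C. Chou, L. Herr, Y.-P. Lee. {\em Permutation-equivariant string and dilaton equations in quantum K-theory.} arXiv:2612.09614.

\bibitem{BF} K. Behrend, B. Fantechi. {\em The intrinsic normal cone.} Invent. Math. 128 (1997), 45--88.

\bibitem{Ch} A. Chiodo. {\em Stable twisted curves and their $r$-spin structures.} Ann. Inst. Fourier 58 (2008), 1635--1689.

\bibitem{Co} T. Coates. {\em Riemann--Roch theorems in Gromov--Witten theory.} PhD thesis, UC Berkeley, 2003.

\bibitem{Ga} N. Ganter. {\em Power operations in orbifold Tate K-theory.} arXiv:1301.2754.

\bibitem{Gi} A. Givental. {\em Permutation-equivariant quantum K-theory IX. Quantum Hirzebruch--Riemann--Roch in all genera.} arXiv:1709.03180.

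\bibitem{GiTo} A. Givental, V. Tonita. {\em The Hirzebruch--Riemann--Roch theorem in true genus-0 quantum K-theory.} Math. Sci. Res. Inst. Publ. 62 (2014), 43--91.

\bibitem{Gu} J. Gu\'er\'e. {\em Congruences on K-theoretic Gromov--Witten invariants.} arXiv:2009.08485.

\bibitem{Hu} Z. Huan. {\em Quasi-elliptic cohomology I.} arXiv:1805.06305.

\bibitem{JK} T. Jarvis, T. Kimura. {\em Orbifold quantum cohomology of the classifying space of a finite group.} Contemp. Math. 310 (2002), 123--134.

\bibitem{Kaw} T. Kawasaki. {\em The Riemann--Roch theorem for complex V-manifolds.} Osaka J. Math. 16 (1979), 151--159.

\bibitem{Kr} A. Kresch. {\em On the geometry of Deligne--Mumford stacks.} Proc. Sympos. Pure Math. 80, Part 1 (2009), 259--271.

\bibitem{Lee} Y.-P. Lee. {\em Quantum K-theory I. Foundations.} Duke Math. J. 121 (2004), 389--424.

\bibitem{Ol} M. Olsson. {\em (Log) twisted curves.} Compos. Math. 143 (2007), 476--494.

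\bibitem{TaTs} X. Tang, H.-H. Tseng. {\em A quantum Leray--Hirsch theorem for banded gerbes.} J. Differential Geom. 119 (2021).

\bibitem{ToK} V. Tonita. {\em A virtual Kawasaki--Riemann--Roch formula.} Pacific J. Math. 268 (2014), 249--255.

\bibitem{ToT} V. Tonita. {\em Twisted orbifold Gromov--Witten invariants.} Nagoya Math. J. 213 (2014), 141--187.

\bibitem{ToH} V. Tonita. {\em A formula for the total permutation-equivariant K-theoretic Gromov--Witten potential.} arXiv:1603.09562.

\bibitem{ToTs} V. Tonita, H.-H. Tseng. {\em Quantum orbifold Hirzebruch--Riemann--Roch theorem in genus zero.} arXiv:1307.0262.

\bibitem{Ts} H.-H. Tseng. {\em Orbifold quantum Riemann--Roch, Lefschetz and Serre.} Geom. Topol. 14 (2010), 1--81.

\end{thebibliography}
\end{document}
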